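# Uniform all-genus expansion of β-deformed Penner matrix models and the Nekrasov free energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the convergent β-deformed Penner matrix integrals associated with $\mathcal N=2$ $SU(2)$ gauge theory with $N_F=3,4$ and with superconformal $SU(2)$ linear quivers. For positive charges we prove that Nekrasov's complete double series is the asymptotic expansion of the free energy, with a remainder of size $C^{K+1}K!\,(|\epsilon_1|+|\epsilon_2|)^{K+1}$ after order $K$. The bound holds at finite coupling and is uniform in $\beta\in(0,\infty)$ and in the numbers of eigenvalues on the cuts. For $N_F=4$ we deduce a crossing relation at every genus and show that the factorial is optimal.

## 1 Introduction

The relation of Alday, Gaiotto and Tachikawa (AGT) [1] identifies Nekrasov partition functions [2] of $SU(2)$ theories with Virasoro conformal blocks. Dijkgraaf and Vafa [3] proposed that both are computed by a β-deformed matrix model with logarithmic potential, whose free energy should have an expansion
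$$F\sim\sum_{k,l\ge0}g_s^{2k}\epsilon^lF_{k,l},\qquad g_s^2=-\epsilon_1\epsilon_2,\quad \epsilon=\epsilon_1+\epsilon_2 .\tag{1.1}$$
The terms $F_{0,0}$, $F_{0,1}$ and $F_{1,0}$ were compared with gauge theory in [4–6]. Baek [7] computed $F_{0,2}$ for special masses and found agreement in the first few instanton orders.

Much more is known at the level of formal series. Expanding the matrix integrand in the instanton parameter gives the conformal block [8, 9], which equals Nekrasov's series [10]. For $N_F=4$ the equality holds for each pair of Young diagrams [11]. Closed genus one formulas are studied in [12]. These results do not say how well (1.1) approximates a matrix integral at finite coupling. The link between screening contours and filling fractions, which this requires, was tested or assumed in [13].

For convergent ensembles, Borot and Guionnet [14] proved an expansion to all orders in $1/N$, with $\beta$ fixed and filling fractions bounded away from zero. The regime of fixed $\beta N$ is treated in [15], and one-cut models at intermediate temperature in [16]. These papers allow broad classes of potentials, and their remainder estimates are for a fixed order. Factorial bounds on the coefficients at $\beta=1$ are given in [17].

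In this paper we prove a single estimate for the multi-cut Penner integral. It holds for all $\beta>0$, allows cuts with few or no eigenvalues, and remains valid as punctures collide. Its dependence on the order is explicit, so that optimal truncation of Nekrasov's series gives the integral with an exponentially small error. The formal identity [8–10] is an input. The proof combines the loop equation method of [14] with displacement convexity [18] and with the scales of norms used in Cauchy–Kovalevskaya theory [19].

Section 2 states the theorem and sets up the loop equations, and section 3 solves them. Sections 4 and 5 treat $N_F=4$ and $N_F=3$, and section 6 is a summary. Appendix A proves three estimates. Appendix B states the known facts about the Nekrasov function that we use.

## 2 β-deformed Matrix Model and Spectral Curve

### 2.1 Penner type Matrix Model

Let $r\ge2$ and $0=z_0<z_1<\dots<z_r=1$. Put $I_j=(z_{j-1},z_j)$ and $q_j=z_j/z_{j+1}$. We consider
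$$Z=\int\prod_I d\lambda_I\prod_{I<J}|\lambda_I-\lambda_J|^{2\beta}\exp\Big[\frac1\hbar\sum_IV(\lambda_I)\Big],\qquad V(z)=\sum_{i=0}^r2m_i\log|z-z_i|,\tag{2.1}$$
where $N_j\ge0$ of the $N$ eigenvalues are integrated over $I_j$. The parameters are
$$\eta=\epsilon_1=g_s\sqrt\beta,\qquad\hbar=-\epsilon_2=g_s/\sqrt\beta,\qquad h=\eta+\hbar,$$
$$S_j=\eta N_j,\qquad S=\sum_jS_j,\qquad A_j=\sum_{i=0}^jm_i+\sum_{i=1}^jS_i .$$
Thus $g_s^2=\eta\hbar$ and $\epsilon=\eta-\hbar$.

Substitute $\lambda=z_j\xi$ on $I_j$, and extract a factor $z_j$ from each difference $t'-t>0$ with $t'\in(z_{j-1},z_j]$. This gives
$$Z=\tilde Z(q)\prod_jz_j^{e_j},\qquad g_s^2e_j=S_j(2A_j-S_j-\epsilon)+2m_j\sum_{i<j}S_i .\tag{2.2}$$
The function $\tilde Z$ is continuous at $q=0$, where it equals $\prod_j\mathrm{Sel}_{N_j}(A_{j-1},m_j)$. Here $\mathrm{Sel}_N(m,m')$ is the Selberg integral on $(0,1)^N$ with weight $\xi^{2m/\hbar}(1-\xi)^{2m'/\hbar}$. The part of the free energy that is not explicit is therefore
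$$F=g_s^2\log\frac{\tilde Z(q)}{\tilde Z(0)} .$$

Let $\mathcal F_{k,l}$ be the Nekrasov free energies (B.1), which are formal series in $q$, and put
$$w(q)=-\sum_{j=1}^{r-1}\log(1-q_j).$$
We assume $m_-\le m_i\le m_+$ and $0\le S_j\le m_+$, with $m_->0$. Positive constants $C,c,h_0$ depend only on $r$ and $m_\pm$ unless stated otherwise.

**Theorem.** *There are real-analytic functions $F_{k,l}(q;m,S)$ on $q\in[0,1)^{r-1}$ whose Taylor series at $q=0$ are the $\mathcal F_{k,l}$, and such that*
$$\Big|F-\sum_{2k+l\le K}g_s^{2k}\epsilon^lF_{k,l}\Big|\le C^{K+1}K!\,h^{K+1}\,w(q)\tag{2.3}$$
*for all $K\ge0$, all $q\in(0,1)^{r-1}$ and all $\eta,\hbar>0$ with $h\le h_0$. For a suitable $K$ of order $1/h$, the error is at most $Ce^{-c/h}w(q)$.*

There is no condition on $\beta=\eta/\hbar$ and no lower bound on any $N_j$.

### 2.2 Spectral Curve

Let $\nu$ minimize $-\iint\log|x-x'|\,d\nu\,d\nu-\int V d\nu$ among positive measures with mass $S_j$ on $I_j$. This is the equilibrium problem for Heine–Stieltjes polynomials [20]. By standard potential theory, $\nu$ is unique and has compact support in $\bigcup I_j$. It is characterized by the condition that
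$$U(x)=V(x)+2\int\log|x-t|\,d\nu(t)$$
takes its maximum over $I_j$ at every point of $\operatorname{supp}\nu\cap I_j$. Since $U$ is strictly concave off the support, the support in $I_j$ is a single interval $[x_j^-,x_j^+]$.

Put $W(z)=\int d\nu(t)/(z-t)$ and $y=W+V'/2$. The planar loop equation says that $y^2\prod_i(z-z_i)^2$ is a polynomial of degree $2r$. If $S_j>0$, it vanishes at $x_j^\pm$. If $S_j=0$, then $y$ runs from $+\infty$ to $-\infty$ on $I_j$. The polynomial then has a double zero there, which we call $x_j^-=x_j^+$. This accounts for all the zeros, so
$$y(z)=\frac{A_r\,\sigma(z)}{\prod_{i=0}^r(z-z_i)},\qquad\sigma^2=\prod_{j=1}^r(z-x_j^-)(z-x_j^+).\tag{2.4}$$

The residue of $y$ at $z_j$ is $m_j$. Hence
$$\frac{m_j^2}{A_r^2}=\prod_{i\le j,\,\pm}\frac{z_j-x_i^\pm}{z_j-z_{i-1}}\ \prod_{i>j,\,\pm}\frac{x_i^\pm-z_j}{z_i-z_j}.$$
Every factor lies in $(0,1]$, so every factor is at least $\kappa=(m_-/(2r+1)m_+)^2$. With $\ell_j=z_j-z_{j-1}$ we obtain
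$$x_j^--z_{j-1}\ge\kappa\ell_j,\qquad z_j-x_j^+\ge\kappa\ell_j .\tag{2.5}$$
This holds for all positions of the punctures and is the source of the uniformity in $q$.

Near $I_j$ we use the coordinate $u_j=(2z-z_{j-1}-z_j)/\ell_j$ and the radii
$$\rho_n=1-2\kappa+n\kappa/3,\qquad 0\le n\le5 .$$
The cut lies in $|u_j|\le\rho_0$. Let $D_j$ be the disc $|u_j|\le\rho_5$. For $z\in D_j$,
$$|z-t|\ge c(\ell_i+\ell_j)\quad(t\in D_i,\ i\ne j),\qquad|z-z_i|\ge c\ell_j,\qquad|y(z)|\le C/\ell_j .\tag{2.6}$$
For the last bound, pair the $i$-th cut in (2.4) with $z_{i-1}$ if $i<j$ and with $z_i$ if $i>j$.

### 2.3 Loop Equations

Call an eigenvalue in $I_j$ an *outlier* if its coordinate $u_I$ satisfies $|u_I|>\rho_1$. Let $m_{\rm out}$ be $\eta$ times the number of outliers. For small $\beta$ there can be many outliers, so we cannot simply discard the event that one exists.

Fix a smooth function $\theta:\mathbb R\to[-\rho_2,\rho_2]$ with bounded derivative and with $\theta(u)=u$ for $|u|\le\rho_1$. Let $\hat\lambda_I$ be the point with coordinate $\theta(u_I)$. Define
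$$\nu_{j,k}=\int_{I_j}u_j^k\,d\nu,\qquad p_{j,k}=\eta\sum_{\lambda_I\in I_j}\theta(u_I)^k-\nu_{j,k}.$$
Then $p_{j,0}=0$, and
$$R(z)\equiv\sum_I\frac\eta{z-\hat\lambda_I}=W+\psi,\qquad\psi=\sum_j\frac2{\ell_j}\sum_{k\ge1}p_{j,k}\,u_j^{-k-1}.$$

For an array $X$ with indices $(j_1,k_1),\dots,(j_n,k_n)$ put
$$\|X\|_\rho=\sum|X|\,\rho^{-k_1-\dots-k_n}.$$
We always have $\|p\|_{\rho_3}\le C$. For $a\ge0$ put
$$[g]_{j,a}=\frac{\ell_j}2\,\frac1{2\pi i}\oint_{|u_j|=\rho}u_j^a\,g\,dz,\qquad\mathcal Lp=[2y\psi],\qquad B(p,p)=[\psi^2].$$

Appendix A proves the following three facts.

**(I)** For $\rho_2\le\rho\le\rho_4$ the operator $\mathcal L$ is invertible, and $\mathcal L$, $\mathcal L^{-1}$ and $B$ have norm at most $C$ with respect to $\|\cdot\|_\rho$.

**(II)** For each $\tau>0$ and all small $h$, $\mathrm{Prob}(\|p\|_{\rho_3}>\tau)\le e^{-c/h}$. The constants depend on $\tau$.

**(III)** For small $h$, $\langle m_{\rm out}\rangle\le Ce^{-c/h}$. Moreover $\langle(1+u_I)^{-n}\rangle\le C^{n+1}$ for $0\le n\le2m_-/\hbar$.

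Take a smooth cutoff $\chi$ equal to $1$ on $|u|\le\rho_1$ and to $0$ on $|u|\ge\rho_2$. Let $v=\frac{\ell_j}2\chi(u_j)u_j^a$ on $I_j$, and $v=0$ elsewhere. Let $G=\prod_{b=2}^np_{j_b,k_b}$. Integration by parts in (2.1) gives
$$\Big\langle G\Big(\eta^2\sum_{I\ne J}\frac{v(\lambda_I)-v(\lambda_J)}{\lambda_I-\lambda_J}+\eta\sum_I(vV'+\hbar v')(\lambda_I)\Big)+g_s^2\sum_Iv(\lambda_I)\,\partial_IG\Big\rangle=0 .$$

If there is no outlier, the inner bracket equals $[R^2+\epsilon R'+V'R]_{j,a}$ by residues. In general the two expressions differ only in terms that contain an outlier, and the difference is at most $C(a+1)\rho_2^a\,m_{\rm out}$. Similarly,
$$\sum_Iv(\lambda_I)\,\partial_Ip_{j,k}=k\,(p+\nu)_{j,k+a-1}+O(k\rho_2^{k+a}m_{\rm out}).$$
Since $[W^2+V'W]=0$, we find
$$\Big\langle\big(\mathcal Lp+B(p,p)\big)_{j,a}G-\epsilon a\,(p+\nu)_{j,a-1}G+g_s^2\sum_{b:\,j_b=j}k_b\,(p+\nu)_{j,k_b+a-1}G_b\Big\rangle=\mathrm{err}_n .\tag{2.7}$$
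Here $G_b$ is $G$ without its $b$-th factor. By (III), $\|\mathrm{err}_n\|_{\rho_3}\le C^ne^{-c/h}$.

## 3 Expansion to All Orders

### 3.1 Iteration of the Loop Equations

Let $M_n=\langle p^{\otimes n}\rangle$ and $M=(M_n)_{n\ge1}$. Applying $\mathcal L^{-1}$ to the first index of (2.7) gives
$$M=M^\circ+\mathcal PM+E,\qquad\|E_n\|_{\rho_3}\le C^ne^{-c/h}.\tag{3.1}$$
The source $M^\circ$ consists of the two terms that contain no $p$. One is proportional to $\epsilon$ and has $n=1$, and the other is proportional to $g_s^2$ and has $n=2$. The operator $\mathcal P$ is linear. In $M^\circ$ and $\mathcal P$ we may treat $\epsilon$ and $g_s$ as complex variables, at fixed $q,m,S$.

Let $\rho_3\le\rho<\rho'\le\rho_4$ and $\gamma=\log(\rho'/\rho)$. The five terms of $\mathcal P$ give
$$\|(\mathcal PX)_n\|_{\rho'}\le C\Big(\|X_{n+1}\|_\rho+\frac{|\epsilon|}\gamma\|X_n\|_\rho+\Big(|\epsilon|+\frac{|g_s|^2}{\gamma^2}\Big)\|X_{n-1}\|_\rho+n|g_s|^2\|X_{n-2}\|_\rho\Big),$$
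with $X_0=X_{-1}=0$. It matters that the term with $\gamma^{-2}$ has no factor $n$. Indeed, an entry of $X_{n-1}$ with indices $k_2,\dots,k_n$ enters the last sum of (2.7) with total weight at most $C\sum k_b^2\le C(\sum k_b)^2$, and $x^2e^{-\gamma x}\le\gamma^{-2}$.

For $\tau\le1$ put $|X|_{\rho,n}=\max_{i\le n}\tau^{-i}\|X_i\|_\rho$. Then
$$|\mathcal PX|_{\rho',n}\le C\Big(\tau+\frac{|\epsilon|}\gamma+\frac{|\epsilon|}\tau+\frac{|g_s|^2}{\tau\gamma^2}+\frac{n|g_s|^2}{\tau^2}\Big)|X|_{\rho,n+1}.$$
Fix $\tau$ with $C\tau\le1/4$. Given an integer $T\ge1$, pass from $\rho_3$ to $\rho_4$ in $T$ steps of equal ratio, so that $\gamma=c/T$. There is then $c_1>0$ such that
$$|\mathcal P^tX|_{\rho_4,2}\le2^{-t}|X|_{\rho_3,T+2}\qquad\text{for }t\le T\text{ and }|\epsilon|,|g_s|\le c_1/T.\tag{3.2}$$

Consider the components $n=1,2$ of $\Pi_T=\sum_{t<T}\mathcal P^tM^\circ$. They are polynomials in $\epsilon$ and $g_s^2$, bounded by $C$ on the polydisc in (3.2).

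Give $\epsilon$ and $g_s$ degree one. The term $B$ raises $n$ by one. Every other term has positive degree and lowers $n$ by at most its degree. A contribution of degree $d$ therefore has fewer than $2d$ steps. So the part $M^{[d]}$ of degree $d$ in $\Pi_T$ is independent of $T$ once $T\ge2d$. Cauchy's inequality with $T=2d$ gives, for $|\epsilon|,|g_s|\le h$,
$$|M^{[d]}|_{\rho_4,2}\le C(2dh/c_1)^d.\tag{3.3}$$

Now take the actual values of $\epsilon$ and $g_s$, and $T=\lfloor c_2/h\rfloor$ with $c_2\le c_1/2e$. If $c_2$ is small enough, (II) and (3.1) give
$$|M|_{\rho_3,T+2}\le1+(C/\tau)^{T+2}e^{-c/h}\le2,\qquad|E|_{\rho_3,T+2}\le e^{-c/2h}.$$
Iterating (3.1), we have
$$M=\Pi_T+\sum_{t<T}\mathcal P^tE+\mathcal P^TM .$$
The last two terms are exponentially small in $1/h$ by (3.2). So is the part of $\Pi_T$ of degree greater than $T/2$, because its term of degree $d$ is at most $C(Th/c_1)^d\le C2^{-d}$. Hence
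$$\Big|M-\sum_{d\le T/2}M^{[d]}\Big|_{\rho_4,2}\le Ce^{-c/h}.\tag{3.4}$$

### 3.2 Free Energy

Let $L=\eta\sum_I\delta_{\lambda_I}$ and $Q=L+\sum_im_i\delta_{z_i}$. In $\tilde Z$, the operator $q_j\partial_{q_j}$ dilates all the charges in $[0,z_j]$. Therefore
$$q_j\frac{\partial F}{\partial q_j}=-2\Big\langle\iint_{t\le z_j<t'}\frac t{t'-t}\,dQ(t)\,dQ(t')\Big\rangle,\tag{3.5}$$
where pairs of two punctures are omitted.

Put $w_j=q_j/(1-q_j)=z_j/\ell_{j+1}$. The kernel is at most $2w_j/(1+u_{j+1}(t'))$ if $t'\in I_{j+1}$, and at most $w_j$ otherwise. By (III) and the Cauchy–Schwarz inequality, replacing every $\lambda_I$ by $\hat\lambda_I$ changes (3.5) by at most $Cw_j\langle m_{\rm out}\rangle^{1/2}$.

When $t$ and $t'$ range over the corresponding discs and punctures, the kernel is holomorphic and bounded by $Cw_j$. After the replacement, (3.5) is thus an affine function of $(M_1,M_2)$, with constant term and norm at most $Cw_j$.

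Insert (3.4) and integrate along $s\mapsto sq$ for $0<s\le1$, using
$$\sum_j\int_0^1\frac{q_j\,ds}{1-sq_j}=w(q).$$
This defines $F^{[d]}=\sum_{2k+l=d}g_s^{2k}\epsilon^lF_{k,l}$ and gives
$$|F^{[d]}|\le C(2dh/c_1)^d\,w(q),\qquad\Big|F-\sum_{d\le T/2}F^{[d]}\Big|\le Ce^{-c/h}w(q).\tag{3.6}$$

The second inequality is the last assertion of the theorem. To obtain (2.3), note that $e^{-c/h}\le(K+1)!\,(h/c)^{K+1}$. For $d\le T/2$, consecutive bounds on $|F^{[d]}|$ have ratio at most $eTh/c_1\le1/2$. This proves (2.3) for $K\le T/2$. For $K>T/2$ we have $Kh\ge c$, so the additional terms sum to at most $(CKh)^{K+1}w(q)$. Thus (2.3) holds for all $K$.

### 3.3 Analyticity

The planar equation $[W^2+V'W]=0$ is a quadratic equation for the moments $\nu_{j,k}$, $k\ge1$, in the norm $\|\cdot\|_{\rho_2}$. Its derivative is $\mathcal L$. It is polynomial in $m$ and $S$. It depends on $q$ only through the kernels $\ell_j/(z-t)$, where $z\in D_j$ and $t$ lies in another disc or at a puncture.

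Write these kernels in the coordinates $u_j$, and divide numerator and denominator by the largest $z_i$ that occurs. Both become polynomials in $q$. For $q\in(0,q_*]^{r-1}$ with $q_*<1$, the denominator is bounded below, because $\ell_i\ge(1-q_*)z_i$. The same holds for the kernel in (3.5), which is also divisible by $q_j$.

By (I) and the implicit function theorem, $\nu$ and $\mathcal L^{-1}$ continue holomorphically, with uniform bounds, to complex balls of a fixed radius around all these real points $(q,m,S)$. The equilibrium measure depends continuously on the real parameters, by (2.4) and uniqueness. It therefore agrees with these continuations, and they agree with each other.

Hence every $F_{k,l}$ is analytic up to and including $q_j=0$. At fixed real $q$ the radius in $m$ does not depend on $q_*$, so the first bound in (3.6) also holds in a fixed complex neighbourhood of $m$.

### 3.4 Instanton Expansion

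It remains to exchange the expansion in $h$ with the expansion in $q$. Fix $\beta$, $m$ and $q$, and fix $S_j>0$ with rational ratios. Let $h\to0$ through values for which the $N_j$ are integers. Put $f(s)=F(sq)$ and fix $D\ge1$. In this subsection the constants may depend on all these data and on $K$.

In $\tilde Z(sq)$ a variable of the $j$-th group runs over $(sq_{j-1},1)$, with $q_0=0$. The integrand vanishes to order $2m_{j-1}/\hbar$ at the lower end. Each factor that depends on $s$ is a power of a polynomial. That polynomial is bounded below either by a constant or by the distance of one variable from its lower end.

For small $h$ we may therefore differentiate $D+1$ times under the integral on $0\le s\le1$. By (III) and Hölder's inequality, $|f^{(D+1)}|\le h^{-P}$ for some $P=P(D)$. At $s=0$ the derivatives are given by Selberg averages of the Taylor coefficients of the integrand. By (B.2), $f^{(D)}(0)$ is thus the corresponding derivative of the Nekrasov free energy.

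Let $f_K(s)$ be the remainder in (2.3) at the point $sq$. Then $|f_K|\le Ch^{K+1}$ and $|f_K^{(D+1)}|\le Ch^{-P}$. A finite difference of step $\Delta$ gives
$$|f_K^{(D)}(0)|\le C\big(\Delta^{-D}h^{K+1}+\Delta\,h^{-P}\big).$$
Choose $\Delta=h^{(K+1+P)/(D+1)}$. The right-hand side is then an arbitrarily high power of $h$ when $K$ is large.

So the Taylor coefficients of $\sum g_s^{2k}\epsilon^lF_{k,l}$ and of $\sum g_s^{2k}\epsilon^l\mathcal F_{k,l}$ agree to all orders in $h$. Varying $\beta$ separates the pairs $(k,l)$, and continuity removes the restriction on $S$. This completes the proof of the theorem.

## 4 $N_F=4$ Model

Let $r=2$, so that the punctures are $0,q,1$, and write $A=A_1$. The Coulomb parameter and the four masses are
$$a=A-\frac\epsilon2,\qquad\mu_{3,4}=m_1\pm\Big(m_0-\frac\epsilon2\Big),\qquad\mu_1=-\mu_3-S,\qquad\mu_2=2m_2-\mu_1 .\tag{4.1}$$

The parameters called $(m_0,m_1,m_2)$ in [7] are our $(m_0-\epsilon/2,m_2,m_1)$, and these are held fixed there. By section 3.3 we may Taylor expand each $F^{[d]}$ in this shift. The additional error is at most
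$$\sum_{d\le K}C^{d+1}d!\,h^d\,(Ch)^{K+1-d}\,w(q),$$
so the theorem also holds in the convention of [7].

As a check, put $p_0=m_0-\epsilon/2$ and $p_\infty=A_2-\epsilon/2$. The level one term of the block in (B.1) gives
$$F=\Big[\frac{(a^2-p_0^2+m_1^2-\epsilon m_1)(a^2-p_\infty^2+m_2^2-\epsilon m_2)}{2a^2-\epsilon^2/2}+2m_1m_2\Big]q+\cdots .$$
Continue this rational function to $p_0=p_\infty=0$ and $m_1=m_2=m$. Its $\epsilon^2$ coefficient is $(a^4+6a^2m^2+m^4)q/8a^4$, which is the first term of $F_{0,2}$ in [7].

The theorem holds on the whole interval $0<q<1$, so it relates the two weak coupling regions. The reflection $\lambda\to1-\lambda$ shows that $Z$ is invariant under
$$(q,m_0,S_1)\leftrightarrow(1-q,m_2,S_2).$$
We denote the exchange of parameters by a bar, and expand again at fixed $m$ and $S$.

Selberg's formula [21] reads
$$\mathrm{Sel}_N(m,m')=\prod_{n=0}^{N-1}\frac{\Gamma(1+\frac{2m+n\eta}\hbar)\,\Gamma(1+\frac{2m'+n\eta}\hbar)\,\Gamma(1+(n+1)\beta)}{\Gamma(1+\frac{2m+2m'+N\eta-\epsilon+n\eta}\hbar)\,\Gamma(1+\beta)} .$$
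Define the formal series
$$\mathcal G(x)=\frac{\epsilon_1\epsilon_2\,\partial_x^2}{(e^{\epsilon_1\partial_x}-1)(e^{\epsilon_2\partial_x}-1)}\ \frac{x^2}2\Big(\log x-\frac32\Big).$$
Put $s=N\eta$. At fixed $\beta$, the Stirling and Euler–Maclaurin formulas give
$$\begin{aligned}g_s^2\log\mathrm{Sel}_N\sim{}&\mathcal G(2m+s)-\mathcal G(2m)+\mathcal G(2m'+s)-\mathcal G(2m')\\&-\mathcal G(2m+2m'+2s-\epsilon)+\mathcal G(2m+2m'+s-\epsilon),\end{aligned}$$
up to terms independent of $m$ and $m'$. Up to reflection invariant terms, $g_s^2\log\tilde Z(0)$ therefore has the expansion
$$\begin{aligned}\mathcal C={}&\mathcal G(2m_1+S_1)+\mathcal G(2A+S_2)-\mathcal G(2A)\\&+\mathcal G(2A-S_1-\epsilon)+\mathcal G(2A+2m_2+S_2-\epsilon)-\mathcal G(2A-\epsilon).\end{aligned}$$

Write $\mathcal C=\sum g_s^{2k}\epsilon^l\mathcal C_{k,l}$. The power of $q$ in (2.2) contributes only in degrees $0$ and $1$. Applying the theorem to $Z$ and to its reflection, we obtain the crossing relation
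$$F_{k,l}(q)+\mathcal C_{k,l}=\bar F_{k,l}(1-q)+\bar{\mathcal C}_{k,l}\qquad(2k+l\ge2).\tag{4.2}$$
In particular, each of these Nekrasov free energies, continued along $(0,1)$, has the finite value $\bar{\mathcal C}_{k,l}-\mathcal C_{k,l}$ at $q=1$. For the genus one correction, $F_{0,2}(1)=\bar{\mathcal C}_{0,2}-\mathcal C_{0,2}$ with
$$\mathcal C_{0,2}=\frac1{12}\log\frac{(2m_1+S_1)(2A+S_2)}{2A}+\frac{13}{12}\log\frac{(2A-S_1)(2A+2m_2+S_2)}{2A}.$$

Relation (4.2) also shows that the factorial in (2.3) is optimal. At $\epsilon=0$ and for $k\ge2$, the coefficient of $g_s^{2k}$ in $\mathcal G$ is
$$\frac{B_{2k}}{2k(2k-2)}\,x^{2-2k},$$
where $B_{2k}$ is a Bernoulli number. If $S_1\ne S_2$, the smallest argument in $\bar{\mathcal C}-\mathcal C$ is $2m_1+\min(S_1,S_2)$, and it occurs once. Hence, for every $q$ and all large $k$,
$$|F_{k,0}(q)|+|\bar F_{k,0}(1-q)|\ge c^{2k}(2k)!\,.$$
So $K!$ in (2.3) cannot be replaced by $(K!)^\alpha$ with $\alpha<1$.

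## 5 $N_F=3$ Model

After $z\to\Lambda/z$, the $N_F=3$ potential of [4, 7] takes the form
$$V=2m_0\log z+2m_1\log|z-\Lambda|-z .$$
We take $I_1=(0,\Lambda)$ and $I_2=(\Lambda,\infty)$, and define $\tilde Z=\Lambda^{-e_1}Z$. For any $\Lambda_+>0$, the theorem holds on $0<\Lambda\le\Lambda_+$, with $w(q)$ replaced by $\Lambda$ and with constants that also depend on $\Lambda_+$. The $\mathcal F_{k,l}$ are now those of the $N_F=3$ theory with the masses $\mu_1,\mu_3,\mu_4$ of (4.1). The proof needs the following changes.

1. The curve is $y=-\sigma/(2z(z-\Lambda))$. Its expansion at infinity gives $\sum_{j,\pm}x_j^\pm=2\Lambda+4(m_0+m_1+S)$, so $x_2^+-\Lambda\le16m_+$. Define $u_2$ with $\ell_2=32m_+$ and an auxiliary point $z_2=\Lambda+\ell_2$. The residues give $\prod_{j,\pm}|z_i-x_j^\pm|=4m_i^2\Lambda^2$ for $i=0,1$. Two factors are at most $\Lambda$ and two are bounded, so (2.5) holds for some $\kappa>0$. The bounds (2.6) and (A.1) follow from the formula for $y$.

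2. In section A.2, replace $(X-Y)^2/\ell_j^2$ by its minimum with $1$, and the coefficient $m_-$ by $c$. The convexity bound remains true because $Y$ lies on a cut.

3. In section A.3, the argument for (A.4) bounds the conditional density on $I_2$, for $u\ge0$, by $C\exp[(C+C\log(2+u)-cu)/\hbar]$. The region $u>C$ is thus exponentially unlikely. The second argument of that section covers the remaining bounded range.

4. Formula (3.5) for $\Lambda\partial_\Lambda F$ acquires the term $-\langle\int_{I_1}t\,dL\rangle$. Both kernels are at most $C\Lambda$ on the discs.

5. The Taylor coefficients of $\tilde Z(\Lambda)/\tilde Z(0)$ are the limits of those for $N_F=4$ as $m_2\to\infty$ with $q=\Lambda/2m_2$. This follows by rescaling the second group by $2m_2$ and using dominated convergence. In (4.1) this limit is $\mu_2\to\infty$ with $q\mu_2\to\Lambda$, which turns the $N_F=4$ instanton sum into the $N_F=3$ sum term by term.

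## 6 Summary and Discussion

We have shown that Nekrasov's series approximates the convergent Penner integral with exponential accuracy, uniformly in $\beta$ and in the filling numbers. When $S$ is of order one, (2.3) covers every regime in which $N$ and $\beta N$ exceed a fixed constant.

One may also let $\hbar\to0$ at fixed $N$. Then $-F$ tends to the normalized minimal electrostatic energy, which is attained at the zeros of a Heine–Stieltjes polynomial. The bound (2.3) survives the limit, and the series becomes $\sum_l\eta^lF_{0,l}$. Thus $F_{0,2}$ gives the $1/N^2$ correction to this energy.

The proof needs a positive weight with repulsive punctures. For other masses, including the special values of [7], we make no claim about the integral itself. The two-cut $N_F=2$ model is not of this type and is not covered. We also do not claim Borel summability.

## A Estimates

### A.1 Proof of (I)

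Let $P$ be a real polynomial of degree less than $r$. If the period of $P/\sigma$ around a cut vanishes, then $P$ has a zero on that cut. This is also true when the cut is a point. The map from $P$ to its $r$ periods is therefore invertible. So there are functions
$$\omega_j(z)=\frac{\prod_{i\ne j}(z-t_{ij})}{\sigma(z)},\qquad t_{ij}\in[x_i^-,x_i^+],\qquad\frac1{2\pi i}\oint_{\partial D_k}\omega_j\,dz=\delta_{jk}.$$
The numerator is monic because the periods sum to one.

Let $\zeta_j$ be the midpoint of $I_j$. If $|u_i(z)|\ge\rho_1$ and $t$ lies on the $i$-th cut, then $|z-t|$ is comparable to $|z-\zeta_i|$. Hence $|\omega_j|\le C/|z-\zeta_j|$ outside the discs $|u_i|<\rho_1$.

The product $y\omega_j$ is rational, with poles only at the punctures. Pairing its factors as in (2.6) gives
$$c\,\ell_j^{-2}\le|y\omega_j|\le C\ell_j^{-2}\qquad\text{on }D_j .\tag{A.1}$$

On the circle $|u_j|=\rho$ use the norm $|g|_j=\sum_k|g_k|\rho^k$, where $g_k$ are the Laurent coefficients. This norm is submultiplicative. It is at most $C\sup|g|$ if $g$ is holomorphic on $\rho_1\le|u_j|\le\rho_5$. By (2.6),
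$$|y|_j\le C/\ell_j,\qquad|\psi|_j\le C\|p\|_\rho/\ell_j .$$
So $\mathcal L$ and $B$ are bounded.

Given a sequence $s=(s_{j,a})$, put $s_j=(2/\ell_j)^2\sum_{a\ge0}s_{j,a}u_j^{-a-1}$. Let $g_j$ be the part of $s_j/(2y\omega_j)$ with negative powers of $u_j$. By (A.1), $|g_j|_j\le C\|s\|_\rho$. Define
$$\tilde\psi=\sum_j\omega_jg_j,\qquad\psi=\tilde\psi-\sum_k\omega_k\,\frac1{2\pi i}\oint_{\partial D_k}\tilde\psi\,dz .$$

The function $\psi$ is holomorphic outside the circles, vanishes at infinity and has zero periods. It also satisfies $|\psi|_j\le C\|s\|_\rho/\ell_j$. It therefore comes from a sequence $p$ with $\|p\|_\rho\le C\|s\|_\rho$. Since each $y\omega_k$ is holomorphic in all the discs, $2y\psi-s_j$ extends holomorphically inside the $j$-th circle. Hence $\mathcal Lp=s$.

Conversely, if $\mathcal Lp=0$, then $\sigma\psi$ is entire and $O(z^{r-1})$. So $\psi$ is a combination of the $\omega_k$ with zero periods, and $p=0$.

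### A.2 Proof of (II)

Order the eigenvalues. The weight is $e^{-\mathcal E/g_s^2}$, where
$$\mathcal E=-\eta^2\sum_{I\ne J}\log|\lambda_I-\lambda_J|-\eta\sum_IV(\lambda_I)$$
is a convex function on a convex domain. Let $\mathcal E_*$ be its minimum. Contracting by a factor $1/2$ towards the minimizer at least halves $\mathcal E-\mathcal E_*$. This change of variables gives the standard bound
$$\big\langle e^{(\mathcal E-\mathcal E_*)/2g_s^2}\big\rangle\le2^N=e^{S\hbar\log2/g_s^2}.\tag{A.2}$$

Let $X(s)$ and $Y(s)$, for $0<s<S$, be the quantile functions of $L$ and $\nu$. Thus $X$ is constant on $N$ cells of length $\eta$. Put $v=X-Y$ and
$$\mathfrak d^2=\int_0^S\frac{v(s)^2}{\ell_{j(s)}^2}\,ds,\qquad\text{where }Y(s)\in I_{j(s)} .$$

Let $\Omega$ be the set of pairs $(s,s')$ that lie in different cells. Choose $\lambda_I=Y(s_I)$, with the $s_I$ independent and uniform in their cells. Averaging $\mathcal E$ gives
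$$\mathcal E_*\le\bar{\mathcal E}\equiv-\iint_\Omega\log|Y(s)-Y(s')|-\int V(Y).$$
We now use the tangent line inequality for $-\log$ and the bound $V''\le-2m_-/\ell_j^2$ on $I_j$:
$$\mathcal E-\bar{\mathcal E}\ge-\iint_\Omega\frac{v(s)-v(s')}{Y(s)-Y(s')}-\int V'(Y)\,v+m_-\mathfrak d^2 .$$

If $\Omega$ is replaced by the whole square, the first two terms cancel. For $v$ a smooth function of $Y$, this is the stationarity of $\nu$. It extends to our piecewise linear $v$ by mollification, because $\nu$ has a bounded density and the difference quotient is locally integrable. On the $N$ diagonal cells the quotient equals $-1$. Therefore
$$\mathcal E-\mathcal E_*\ge m_-\mathfrak d^2-\eta S .$$
With (A.2), this gives $\mathrm{Prob}(\mathfrak d>\tau)\le e^{-c/g_s^2}\le e^{-c/h}$ for small $h$.

Suppose that $|\phi|\le1$ everywhere and that $\ell_j|\phi'|\le1$ on $|u_j|\le\rho_1$ for every $j$. Then $|\phi(X)-\phi(Y)|\le C|v|/\ell_j$, since $|v|\ge c\ell_j$ whenever $X$ is an outlier. Hence
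$$\Big|\int\phi\,d(L-\nu)\Big|\le C\mathfrak d .\tag{A.3}$$
In particular $|p_{j,k}|\le Ck\rho_2^k\,\mathfrak d$, so $\|p\|_{\rho_3}\le C\mathfrak d$. This proves (II).

### A.3 Proof of (III)

Return to unordered eigenvalues, and single out one in $I_j$ with coordinate $u$. Let $L'$ be $L$ without it. Given the others, its density is proportional to $e^{\Phi/\hbar}$, where
$$\Phi=V+2\int\log|\cdot-t|\,dL'(t).$$
For any smooth probability density $\varphi$ on $(-1,1)$, Jensen's inequality bounds the conditional density by
$$C_\varphi\exp\Big[\frac1\hbar\Big(\Phi(u)-\int\Phi\varphi\Big)\Big].$$
In the rest of this subsection all points are written in the coordinate $u_j$.

First take any fixed $\varphi$. We have $\log|u-t|-\int\varphi(u')\log|u'-t|\,du'\le C$ for all real $t$ and $|u|<1$. The total charge is bounded, and there are charges at least $m_-$ at $t=\pm1$. So the conditional density is at most
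$$C\,[C(1-u^2)]^{2m_-/\hbar}.\tag{A.4}$$
This gives the moment bound in (III). It also shows that $|u|>1-c_3$ has probability at most $Ce^{-c/\hbar}$, for some $c_3\le\kappa/3$.

Now let $\rho_1\le|u|\le1-c_3$. The function $U$ has a constant value $U_j$ on the cut, and $U''\le V''$ off the cut. Hence $U(u)\le U_j-c_4$. By (2.6), $|dU/du|\le C$ near the cut. We can therefore choose a bump function $\varphi$ of fixed width, centred on the cut, with $\int U\varphi\ge U_j-c_4/2$. Put
$$\phi_u(t)=\log\max(|u-t|,c_3)-\int\varphi(u')\log|u'-t|\,du' .$$
The support of $\nu$ is at distance at least $c_3$ from $u$, so
$$\Phi(u)-\int\Phi\varphi\le-\frac{c_4}2+2\int\phi_u\,d(L'-\nu).$$

We have $|\phi_u|\le C$ and $|\phi_u'(t)|\le C/(1+|t|)$. By (2.6), inequality (A.3) applies to $\phi_u/C$, uniformly in $u$. Removing one eigenvalue changes the integral by $O(\eta)$.

Consider the event that $\int\phi_u\,d(L'-\nu)\le c_4/8$ for all such $u$. It depends only on the other eigenvalues, and it has probability at least $1-e^{-c/h}$. On this event the conditional density is at most $Ce^{-c_4/4\hbar}$. So each eigenvalue is an outlier with probability at most $Ce^{-c/h}$, which proves (III).

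## B Nekrasov Partition Function

Take central charge $1-6\epsilon^2/g_s^2$ and put $\Delta(x)=x(x-\epsilon)/g_s^2$. Let $\mathcal B=1+O(q)$ be the Virasoro block in the comb channel. Its external dimensions are $\Delta(m_i)$ at $z_i$ and $\Delta(A_r)$ at infinity. Its internal dimensions are $\Delta(A_j)$ for $1\le j<r$. We define
$$\mathcal F=g_s^2\log\mathcal B-2\sum_{1\le i<j\le r}m_im_j\log\Big(1-\frac{z_i}{z_j}\Big)=\sum_{k,l}g_s^{2k}\epsilon^l\mathcal F_{k,l},\tag{B.1}$$
where each coefficient in $q$ is expanded at fixed $m$ and $S$.

By the AGT theorem [10], $\mathcal F$ is the instanton free energy of the $U(2)^{r-1}$ linear quiver with Coulomb parameters $\pm(A_j-\epsilon/2)$, up to the choice of the $U(1)$ factor. That choice changes only $\mathcal F_{0,0}$ and $\mathcal F_{0,1}$, by multiples of $\log(1-z_i/z_j)$. For $r=2$, $e^{\mathcal F/g_s^2}$ is exactly the instanton sum with the four antifundamental masses (4.1), as written in [7]; see [11].

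We also use the Dotsenko–Fateev representation [8, 9]. Expand the integrand of $\tilde Z$ in $q$, and integrate each term over $(0,1)^N$. Through any fixed order $D$, and for $h$ small in terms of $D$, the resulting series satisfies
$$\tilde Z(q)/\tilde Z(0)=e^{\mathcal F/g_s^2}.\tag{B.2}$$

We recall why this applies here. The vertex operator of charge $m_j$ at $z_j$, screened $N_j$ times on $(0,z_j)$, maps the Fock module of charge $A_{j-1}$ to that of charge $A_j$. Its matrix elements up to level $D$ converge. They obey the relations of a primary field, because the large exponents at the endpoints remove the boundary terms.

Up to level $D$ these Fock modules agree with Verma modules. Indeed, the Kac determinant vanishes only at $2A_j-\epsilon=\pm(n\eta-n'\hbar)$ with $nn'\le D$, which is impossible for small $h$. The normalized product of the screened operators is therefore $\mathcal B$. Removing the contractions between pairs of punctures gives (B.2).
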